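\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{mle}[lem]{Main Lemma}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\md}{mod}

\begin{document}
\title[Complex bounds and critical points]{Complex bounds for multimodal maps: dependence on the critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an infinitely renormalizable analytic multimodal map, of arbitrary combinatorics, whose renormalizations involve $b$ critical points of even orders at most $\ell$. We prove that deep renormalizations have polynomial-like extensions with modulus at least $C^{-b}/\log\ell$, where $C$ is an absolute constant. Examples with bounded combinatorics show that this is optimal up to the base of the exponential.
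\end{abstract}
\maketitle

\section{Introduction}

\textbf{Renormalization.} Let $f$ be a real analytic self-map of a compact interval whose critical points have even order. We assume that $f$ is infinitely renormalizable at a critical point $p$. Thus there are nested intervals $P^k\ni p$ and periods $N_k\to\infty$ such that $f^{N_k}$ maps each of $P^k$ and $\partial P^k$ into itself, the intervals $f^i(P^k)$, $0\le i<N_k$, have disjoint interiors, and $P^k$ is maximal. The combinatorics is \textbf{bounded} if the ratios $N_{k+1}/N_k$ are.

A critical point is \textbf{involved} if it lies in the cycle of $P^k$ for every $k$. Let $b$ be the number of involved critical points, $\ell$ the largest of their orders, and $D$ the product of their orders. A \textbf{polynomial-like extension} of the $k$-th renormalization is a proper holomorphic map $f^{N_k}\colon U\to V$ of degree $D$ between simply connected domains with $P^k\subset U\Subset V$.

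\begin{thm}[Complex bounds]\label{main}
There is an absolute constant $C$ such that, whatever the combinatorics, for all large $k$ the $k$-th renormalization has a polynomial-like extension with
\[
\md(V\setminus\overline U)\ \ge\ \frac{C^{-b}}{\log\ell}.
\]
Moreover $\diam V\le C'|P^k|$ and the filled Julia set lies in a Poincar\'e neighborhood $D_\beta(P^k)$, where $C'$ and $\beta$ depend only on $b$ and $\ell$.
\end{thm}

\begin{thm}[Sharpness]\label{sharp}
There are absolute constants $C,\gamma>0$ with the following property. Let $b\ge1$, let $\ell$ be even, and let $b+\ell$ be large enough. Then there is a real polynomial with $b$ critical points, of orders $\ell,2,\dots,2$, which is infinitely renormalizable with bounded combinatorics and all critical points involved, such that for infinitely many $k$ every polynomial-like extension of the $k$-th renormalization satisfies
\[
\md(V\setminus\overline U)\ \le\ \frac{Ce^{-\gamma b}}{\log\ell}.
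\]
\end{thm}

So for each $b$ the best modulus has exact order $1/\log\ell$, and it decays exponentially in $b$, even if all critical points are quadratic. In terms of the degree alone it lies between two negative powers of $D$. We do not determine the base of the exponential, and we do not treat critical points of odd order.

Complex bounds go back to Sullivan \cite{Su}. For unimodal maps of arbitrary combinatorics they were proved in \cite{GS,LS,LY}. Smania \cite{Sm} proved them for multimodal maps with bounded combinatorics, and Shen \cite{Sh} removed the restriction on the combinatorics. Clark, van Strien and Trejo \cite{CST} treated all real analytic maps. Their modulus depends on the number and orders of the critical points in an unspecified way. For unimodal fixed points of renormalization, viewed at the critical value, Levin and \'Swi\k{a}tek \cite{LSw} have bounds uniform in the order.

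We use the qualitative theorem of \cite{CST} at a single level, to obtain a convenient setting. The other borrowed tools are slit domains and the smallest interval argument (see \cite{MS,Sm}), and the strict Schwarz lemma as used in \cite{Mc}. As in \cite{LY,Le}, the extension is built around an invariant compact set. Averaging over the cycle is in the spirit of Kahn \cite{Ka}. The main step here is a counting argument which shows that three cycles of pullbacks contract the hyperbolic metric uniformly.

The letters $C,c$, and the constants implicit in $\asymp$ and $O(\cdot)$, are absolute and may change from line to line.

\section{Topological Results}

Since $f$ has no wandering intervals, the cycles of the $P^k$ shrink to a minimal Cantor set $\Lambda$, which contains the involved critical points. By \cite[Theorem 1.1]{CST}, all deep renormalizations have real-symmetric polynomial-like extensions. Fix one, $f^{N_{k_0}}\colon U_0\to V_0$. The sets $f^i(U_0)$, $0\le i\le N_{k_0}$, are simply connected, and $f$ maps each properly onto the next. The degrees multiply to $D$, so each of these maps is conformal or has one critical point, which is involved.

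Regard these domains as disjoint, close the cycle by the identity of $U_0\subset V_0$, and identify each domain with $\D$ by a real Riemann map. We obtain a map of a cyclic family of discs, still called $f$. On $b$ of the discs it is $M(z^d)$, with $d\le\ell$ even and $M$ a real automorphism of $\D$. On the others it is the inverse of a real univalent self-map of $\D$. It suffices to prove Theorem~\ref{main} in this model.

Fix a level $k\gg k_0$. It cuts $\Lambda$ into cyclically permuted pieces. Their convex hulls are the \textbf{cores} $Z_j$, $j\in\mathbb Z/N$. The cores are disjoint and $f(Z_j)=Z_{j+1}$. The map $F=f^N$ is not injective on any core, since $\Lambda$ contains no periodic point. Call $j$ \textbf{critical} if $Z_j$ contains a critical point of $f$.

Let $T_j\subset(-1,1)$ be the largest open interval which contains $Z_j$ and does not contain the whole of another core. It ends at the \emph{far} endpoints of the neighboring cores, or at $\pm1$. Put $S_j=\D\setminus(\R\setminus T_j)$, and let $\Omega^n_j$ be the component of $f^{-n}(S_{j+n})$ containing $Z_j$. Write $\Omega_j=\Omega_j^N$. For $A\subset S_{j+n}$, the notation $f^{-n}(A)$ will always mean the preimage in $\Omega^n_j$.

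\begin{lem}\label{pull}
We have $\Omega_j^n\subset S_j$. The map $f\colon\Omega^1_j\to S_{j+1}$ is conformal unless $j$ is critical. Hence $f^n\colon\Omega^n_j\to S_{j+n}$ is a proper map of simply connected domains with critical values in $Z_{j+n}$.
\end{lem}

\begin{proof}
Suppose that the disc of $Z_j$ has its critical point $0$ in another core $Z$. Since $f$ folds at $0$, the core $f(Z)$ lies between its endpoint $f(0)$ and $Z_{j+1}$. So $f(0)\notin T_{j+1}$, which gives the second assertion. In all cases $\Omega_j^1\cap\R$ is an interval mapped into $T_{j+1}$. As $f$ permutes the cores, this interval contains no core except $Z_j$, so it lies in $T_j$.
\end{proof}

In each disc, $F$ maps a simply connected domain properly onto $\D$, with real critical values. So the full preimage of $(-1,1)$ is a tree containing the real trace of this domain. Its complementary components are the \textbf{faces}. Each face is mapped conformally onto a half-disc, and its boundary in the domain is an arc on which $F$ is injective. A face which meets $\Omega_j$ is contained in it.

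Let $E$ consist of the critical values of $F$ and the endpoints of the cores. Then $\#E\le3bN$.

\begin{lem}\label{faces}
A point belongs to at most two of the domains $\Omega_j$. If $\phi$ is an inverse branch of $F$ on a round disc in $\D\setminus E$, and the image of $\phi$ meets $\Omega_j$, then this image lies in $S_j$.
\end{lem}

\begin{proof}
Let $\Delta\subset\Omega_j$ be a face. The subtree $F^{-1}(Z_j)$ contains $Z_j$, meets $\partial\Delta$, and misses the other cores. If $x\in\partial\Delta$ is real, then $F^{-1}(Z_j)\cup\partial\Delta$ is a subtree containing the real segment from $Z_j$ to $x$. Another core inside this segment would lie in $\partial\Delta$, where $F$ is injective. So there is none, and $x\in T_j$.

For the same reason, $\Delta\subset\Omega_i\cap\Omega_j$ with $i\ne j$ forces $Z_i$ and $Z_j$ to be neighbors. This proves the first assertion. For the second, all real points in the image of $\phi$ lie on the boundary of a face in $\Omega_j$.
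\end{proof}

Distances, diameters and balls in $S_j$ refer to its hyperbolic metric $\dist_j$, of curvature $-1$. The Koebe theorem gives
\begin{equation}\label{koebe}
\Bigl|\log\frac{|z-v|}{|z'-v|}\Bigr|\le2\dist_j(z,z')\qquad(v\in\R\setminus T_j).
\end{equation}
All points used in the estimates of Sections 3--5 lie within distance $C^b\log\ell$ of a core, and the lemmas are stated for such points only. Each core has a neighbor in the same interval of level $k-1$. By \eqref{koebe}, for large $k$ these points are therefore as close to $\Lambda$ as we wish in the Euclidean sense. The unit circle then plays no role: the metric has density between $1/(2\delta_j)$ and $2/\delta_j$, where $\delta_j(z)$ is the Euclidean distance from $z$ to $\R\setminus T_j$.

\section{Real Bounds}

\begin{lem}\label{diam}
If $Z_{j+n}\subset A\subset S_{j+n}$, and $a$ of the indices $j,\dots,j+n-1$ are critical, then
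\[
\diam f^{-n}(A)\le2^a(\diam A+2\log\ell).
\]
\end{lem}

\begin{proof}
A conformal pullback does not increase distances. A critical step $\Omega_j^1\to S_{j+1}$ becomes $\zeta\mapsto\zeta^d$ after uniformization. Summing $t^i+t^{d-i}\le1+t^d$ over $0\le i<d$ gives
\[
\frac{1+t}{1-t}\le d\,\frac{1+t^d}{1-t^d}\qquad(0\le t<1).
\]
So the distance to the critical point exceeds that of the image to the critical value by at most $\log\ell$. Thus a diameter $x$ becomes at most $2(x+\log\ell)$.
\end{proof}

\begin{lem}[Real bounds]\label{real}
$\diam Z_j\le2^{b+2}\log\ell$ for every $j$.
\end{lem}

\begin{proof}
If $Z_i$ has the least Euclidean length, then $T_i$ contains the concentric open interval three times as long. So $\diam Z_i\le\log4$. Apply Lemma~\ref{diam} with $n<N$.
\end{proof}

\section{Pullbacks}

We use two forms of the Schwarz lemma, for the hyperbolic norm of the derivative.
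\begin{itemize}
\item[(S1)] At a point at distance $R\ge2$ from $Z_{j+n}$, an inverse branch of $f^n\colon\Omega^n_j\to S_{j+n}$ has norm at most $1+3e^{-R}$. Indeed, it is defined on a ball of radius $R$.
\item[(S2)] At a point within distance $s$ of $S_j\setminus\Omega$, the inclusion of a subdomain $\Omega\subset S_j$ has norm at most $1-ce^{-2s}$. To see this, compare with a punctured disc.
\end{itemize}

Let $\cN(A)$ be the least number of unit balls of $S_j$ that cover $A$. It does not increase under conformal pullbacks. If $j$ is critical of order $d$, let $W_j$ be the closed double cone of points whose angle with both real half-axes is at least $\pi/d$. Outside $W_j$ the map $f$ is at most two-to-one. The next lemma is the reason why $\ell$ enters only through its logarithm.

\begin{lem}\label{cone}
Let $j$ be critical of order $d$.
\begin{enumerate}
\item If $d\ge4$, each point of $W_j$ is within distance $C$ of $S_j\setminus\Omega^1_j$.
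\item If $r\ge2^{b+2}\log\ell$ and $A$ lies within distance $r$ of $Z_{j+1}$, then
\[
\cN(f^{-1}(A)\cap W_j)\le Cr,\qquad \cN(f^{-1}(A))\le C(\cN(A)+r).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Omega^1_j\cap\R=(-\tau,\tau)$. The density of the metric of $S_j$ is at most $2/\dist(z,\R\setminus(-\tau,\tau))$.

(1) The domain $\Omega^1_j$ omits the non-real rays among $e^{2\pi im/d}[\tau,1)$. Let $z\in W_j$ lie in the first quadrant. If $|z|\ge\tau$, rotate $z$ about $0$ to the nearest such ray. If $|z|<\tau$, first move $z$ along the circle centered at $\tau$ until $|z|=\tau$. Its argument is then at least $2/d$, and we rotate as before. Each of these arcs has bounded length.

(2) Apply \eqref{koebe} in the coordinate $z^d$, with $v=\tau^d$. It shows that the preimage of the $(r+10)$-neighborhood of $Z_{j+1}$ lies in $\{|z|\le\tau e^{Cr/d}\}$. Let $W'$ be the part of $W_j$ in this disc. Each radial side of $W'$ has length $O(\log d)$ in $|z|\le\tau$ and $O(r)$ outside. Each circular side has length $O(\log d)$. By the linear isoperimetric inequality of the hyperbolic plane, $\cN(W')\le Cr$.

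Let $\Delta$ be a unit ball meeting $A$. If its distance to the critical value is at least $1$, the components of $f^{-1}(\Delta)$ have bounded diameter, and all but at most two of them meet $W'$. Otherwise write $f$ as $\zeta\mapsto\zeta^d$, as in Lemma~\ref{diam}. A point of $f^{-1}(\Delta)$ has $|\zeta|^d\le\tanh(3/2)$. Rotating it by at most $\pi/d$ brings it into $W'$ along an arc of bounded length. The second inequality follows.
\end{proof}

\section{Complex Bounds}

Call a half-open dyadic interval \textbf{branching} if both of its halves meet $E$. Taking all the discs together, there are fewer than $\#E$ such intervals.

\begin{lem}\label{good}
There are an index $j_0$ and a number $s\le C\log 2b$ with the following property. If $z\in\Omega_{j_0}$ and $F(z)$ is at distance at least $s$ from $Z_{j_0}$, then $z$ or $F(z)$ is within distance $s$ of $S_{j_0}\setminus\Omega_{j_0}$.
\end{lem}

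\begin{proof}
For each branching interval $J$, mark the point at height $|J|$ above its center. By Lemma~\ref{faces}, some $\Omega_{j_0}$ contains at most $6b$ marked points. We drop the index $j_0$.

Let $w=F(z)$, say with $\operatorname{Im}w\ge0$. Let $x_0$ be a nearest point of $\R\setminus T$, and put $\delta=|w-x_0|$ and $\epsilon=1/(200b)$. Let $A\subset\R\setminus T$ be an interval of length $\delta$ with endpoint $x_0$. All points $x+iy$ with $x\in A$ and $\epsilon\delta\le y\le\delta$ are within distance $s'=C\log2b$ of $w$.

Suppose first that every open subinterval of $A$ of length $4\epsilon\delta$ meets $E$. Then all dyadic intervals in $A$ with length in $(8\epsilon\delta,16\epsilon\delta]$ are branching. There are more than $6b$ of them, so one of their marked points lies outside $\Omega$. Hence $w$ is within distance $s'$ of $S\setminus\Omega$.

Otherwise the disc $\Delta$ of radius $2\epsilon\delta$ about some $x\in A$ misses $E$. Put $w'=x+i\epsilon\delta$. If $s\ge s'+1$, the inverse branch $\phi$ taking $w$ to $z$ is defined on the ball of radius $s'+1$ about $w$. So $\dist(z,\phi(w'))\le s'+C$. Continue $\phi$ from $w'$ to $\Delta$, across the slit. By Lemma~\ref{faces} it still takes values in $S$, so $\dist(\phi(w'),\phi(x))\le\log3$. Finally $\phi(x)\notin\Omega$, because $x\notin S$. Take $s=s'+C$.
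\end{proof}

Let $B_j$ be the closed $R$-neighborhood of $Z_j$, where $R$ is a large absolute multiple of $\log2b$.

\begin{mle}[Uniform contraction]\label{contr}
There is $\kappa=1-(2b)^{-C}$ with the following property. Let $z\in\Omega^n_j$, and assume that $f^t(z)\notin B_{j+t}$ for $0\le t\le n$. Consider the norm, from $S_{j+n}$ to $S_j$, of the inverse branch taking $f^n(z)$ to $z$. It is always at most $2$. It is at most $\kappa$ if
\begin{enumerate}
\item $n=3N$, or
\item for some $t<n$ the index $j+t$ is critical of order at least $4$, and $f^t(z)$ is within distance $2$ of $W_{j+t}$.
\end{enumerate}
\end{mle}

\begin{proof}
The first bound is (S1). In case (1), cut the orbit at three consecutive visits to the index $j_0$. By (S1), each of the four pieces has norm at most $1+3e^{-R}$. By Lemma~\ref{good} and (S2), one of the two middle pieces gains a factor $1-ce^{-2s}$. This outweighs the losses when $R$ is large. In case (2), cut the orbit at time $t$ and use Lemma~\ref{cone}(1) instead.
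\end{proof}

Put $Q^n_j=f^{-n}(B_{j+n})$, and let $Q_j$ be the closure of $\bigcup_{n\ge0}Q_j^n$. This set is connected, and $f^{-1}(Q_{j+1})\subset Q_j$.

\begin{lem}\label{depth}
Each $Q_j$ lies within distance $r=C^b\log\ell$ of $Z_j$.
\end{lem}

\begin{proof}
Let $r_n$ be the largest distance to $Z_j$ of a point of $Q^m_j$, over all $j$ and all $m\le n$. Lemmas~\ref{diam} and~\ref{real} give $r_{3N}\le C^b\log\ell$.

Let $n>3N$ and $z\in Q^n_j$. Lift the shortest path from $F^3(z)$ to $Z_j$, starting at $z$, until the lift first meets $\bigcup_{m\le3N}Q_j^m$. The Main Lemma applies along this lift, so $r_n\le\kappa r_{n-1}+r_{3N}$. By induction $r_n\le r_{3N}/(1-\kappa)$. Lemma~\ref{diam} shows that all points used in the inductive step stay within distance $C^b\log\ell$ of the cores, as required.
\end{proof}

This bounds $\cN(Q_j)$ only by $e^{Cr}$. A length--area argument removes the exponential. Call $z\in\Omega_j^n$ \textbf{outer} for $f^n$ if $f^t(z)\notin W_{j+t}$ whenever $t<n$ and $j+t$ is critical of order at least $4$. The map $F^i$ is at most $2^{ib}$-to-one on its outer points. Being outer for $F$ is an open condition, and it is constant on each face.

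\begin{lem}\label{cover}
$\cN(Q_j)\le C^b\log\ell$ for every $j$.
\end{lem}

\begin{proof}
By Lemma~\ref{cone}(2),
\begin{equation}\label{step}
\cN(f^{-n}(A))\le C^b(\cN(A)+r)\qquad(A\subset Q_{j+n},\ n\le N).
\end{equation}
Also $\cN(B_j)\le C^br$, and $Q^{t+1}_j\subset Q^t_j$ unless $j+t$ is critical. So $\cN(\bigcup_{t<N}Q^t_j)\le C^br$. Since $Q_j=f^{-n}(Q_{j+n})\cup\bigcup_{t<n}Q_j^t$, it is enough to prove the lemma for one $j$.

\emph{An exceptional set.} Let $\Theta_j=\{z:\operatorname{Re}z\in T_j\}$. On $\Theta_j$, the function $\delta_j$ is the distance to an endpoint of $T_j$. By \eqref{koebe}, this distance takes values in $O(r)$ dyadic ranges on $Q_j$. Hence $\cN(Q_j\cap\Theta_j)\le Cr$.

Call $z\in Q_j\setminus\Theta_j$ \emph{regular} if it is outer for $F$ and $F(z)\in Q_j\setminus\Theta_j$. Let $X_j$ be the rest of $Q_j$. By \eqref{step} and Lemma~\ref{cone}(2),
\[
\cN(X_j)\le C^br.
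\]

\emph{Whitney squares.} In the rest of the proof, $\diam$ and $\dist$ are Euclidean. Put $e(z)=\dist(z,E)$. Consider the maximal closed dyadic squares $A$ with $\diam A\le\dist(A,E)/100$. Let $\mathcal W_j$ be the finite set of those meeting $Q_j\setminus\Theta_j$, and let $n_j=\#\mathcal W_j$. We claim that
\begin{equation}\label{count}
\#\bigcup\nolimits_j\mathcal W_j\le CrbN.
\end{equation}

Let $z\in A\cap Q_j\setminus\Theta_j$. The point $v\in E$ nearest to $z$ lies outside $T_j$. If $v'$ is an endpoint of $Z_j$, then $\diam A=e^{O(r)}|v-v'|$ by \eqref{koebe}. We use the familiar one-third trick. In the dyadic grid or in the grid $2^{-n}([0,1)+i+(-1)^n/3)$, the smallest interval containing $v$ and $v'$ has length $\asymp|v-v'|$. It is branching in that grid. So the interval of that grid which contains $v$ and has length $\asymp\diam A$ is within $Cr$ generations of a branching one. The intervals meeting $E$ form a binary tree, so at most $Cr\,\#E$ of them have this property. Each comes from boundedly many squares $A$. This proves \eqref{count}.

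\emph{Area.} Let $\mathcal P_j$ consist of the sets $P=\phi(A)$ which contain a regular point $z$ of $Q_j$, where $A\in\mathcal W_j$ and $\phi$ is an inverse branch of $F$. The interior of such a $P$ lies in an outer face of $\Omega_j$. Hence $\#\mathcal P_j\le2^bn_j$, and each $P$ belongs to at most two of the families $\mathcal P_j$. Distinct sets $P$ have disjoint interiors.

By Lemma~\ref{faces}, $\phi$ maps the disc of radius $100\diam A$ about $F(z)$ univalently into $S_j$. The Koebe theorems give $\diam P\le\delta_j(z)/10\le e(z)/10$ and $\operatorname{area}P\asymp(\diam P)^2$. Put $a(P)=\diam P/\dist(P,E)$. Integrating $e^{-2}$ and using \eqref{count}, we get $\sum_j\sum_{P\in\mathcal P_j}a(P)^2\le CrbN$. Fix $j$ with
\[
\sum\nolimits_{P\in\mathcal P_j}a(P)^2\le Crb.
\]

\emph{Length.} In each square of $\mathcal W_j$ choose a point $z\in Q_j\setminus\Theta_j$, and take the disc of radius $e(z)/2$ about it. Each $P$ meets boundedly many of these discs. So does each unit ball of $S_j$, by \eqref{koebe} and the equality $e(z)=\dist(z,E\setminus T_j)$. Thus at most $C^br$ of the discs meet $X_j$.

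In each remaining disc, the connected set $Q_j$ joins the center to the boundary through regular points. So the sum of $a(P)$ over the sets $P\in\mathcal P_j$ meeting that disc is at least $c$. By the Cauchy--Schwarz inequality,
\[
n_j\le C^br+C\sum\nolimits_{P\in\mathcal P_j}a(P)\le C^br+C\sqrt{2^bn_j\,rb}.
\]
Hence $n_j\le C^br$, and $\cN(Q_j)\le\cN(X_j)+C\,\#\mathcal P_j\le C^br$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Z_j$ be the core containing $p$. The intervals of the cycle of $P^k$ lie in the corresponding $T_i$, so $P^k\subset\Omega^n_j$ for all $n$. All critical orbits of the model lie in $\Lambda$, so it has no attracting or parabolic cycle. Hence preimages of critical points are dense in $P^k$, and $P^k\subset Q_j$.

For $z\in S_j$ put $\rho_i(z)=\dist_j(F^i(z),Q_j)$, with $\rho_i=\infty$ outside $\Omega_j^{iN}$. Suppose that $\rho_i(z)\le1$, and lift a shortest path from $F^i(z)$ to $Q_j$ until the lift meets $Q_j$. The Main Lemma gives
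\begin{equation}\label{rho}
\rho_0(z)\le\kappa\rho_i(z)\quad\text{if $i=3$, or if $z$ is not outer for $F^i$.}
\end{equation}
Let $\theta=\kappa^{1/3}$; we may assume that $\theta^2\ge1/2$. Define
\[
\Phi=\min\{\rho_0,\ \theta\rho_1,\ \theta^2\rho_2\}.
\]
The first case of \eqref{rho} shows that $\Phi(z)\le\theta\,\Phi(F(z))$ whenever $z\in\Omega_j$ and $\Phi(F(z))\le1/2$. The second shows that where $\Phi\le1/2$, the minimum is attained at an $i$ for which $z$ is outer for $F^i$. Conformal invariance of the Dirichlet integral now gives
\begin{equation}\label{energy}
\int_{\Phi<1/2}|\nabla\Phi|^2\le(1+2^b+4^b)\operatorname{area}_{S_j}\{\rho_0\le1\}\le C^b\log\ell,
\end{equation}
where we used Lemma~\ref{cover}.

The set $\{\Phi\le(1+\theta)/4\}$ is connected and compact in $S_j$. Let $V\Subset S_j$ be a real-symmetric Jordan domain containing it, with $\Phi<1/2$ on $\partial V$. Let $U=F^{-1}(V)$. Then $F\colon U\to V$ is proper of degree $D$, and $P^k\subset U$. On $\partial U$ we have $\Phi<\theta/2$, so $U\Subset V$. Along every path from $\partial U$ to $\partial V$, the function $\min\{\Phi,1/2\}$ increases by at least $(1-\theta)/4$. By \eqref{energy},
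\[
\md(V\setminus\overline U)\ge\frac{(1-\theta)^2}{16\,C^b\log\ell}.
\]
Since $1-\theta\ge(2b)^{-C}$, this is the required bound.

In the rest of the proof, constants may depend on $b$ and $\ell$. Straighten $F$ by a real-symmetric map of bounded dilatation \cite{DH}. Like $F$, the resulting polynomial is a composition of real unicritical maps. After normalization these are $(1-v)z^d+v$ with $-1\le v\le0$, because the image of each critical interval contains the next critical point. Such a composition has its filled Julia set in $\overline\D$. So the filled Julia set $\mathcal K$ of $F$ lies in some $D_\beta(P^k)$.

By \eqref{koebe}, the Euclidean diameter of $V$ is at most a constant times $\delta_j(p)$. This suffices unless $\delta_j(p)\ge2A|P^k|$ for a large constant $A$. In that case replace $V$ by the disc of radius $A|P^k|$ about $p$. Its pullback $U$ has bounded shape about $p$ by the Koebe theorem, and $\md(U\setminus\mathcal K)=\md(V\setminus\mathcal K)/D$. So $\diam U$ is at most a constant times $A^{1/D}|P^k|$, and $\md(V\setminus\overline U)\ge1$.
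\end{proof}

\section{Examples}

We now prove Theorem~\ref{sharp}, with fresh notation. The orbit of the periodic interval will pass many times near a critical point of high order. Each passage leaves a critical value next to the interval and expands the opposite end. This expansion is used to separate the critical values left by earlier passages. As a result, each additional quadratic critical point multiplies the possible number of passages by a definite factor.

Fix a large absolute integer $K$, and then a large absolute constant $A$. Let $m\in[0,b-1]$ be the largest integer such that
\[
L:=2^{b-1-m}\ell\ge A^{m+1}.
\]
It exists when $b+\ell$ is large, and $m+2\ge b/(1+\log_2A)$. Until the final proof, the constants $C,c$ do not depend on $K$ or $A$.

\subsection*{Chains and types}
A \textbf{chain} is a map $g$ of $m+1$ copies $X_i$ of $[-1,1]$, $i\in\mathbb Z/(m+1)$, given on $X_i$ by $g(x)=\phi_i(x^{d_i})$. Here $d_0=L$, the other $d_i$ equal $2$, and $\phi_i$ is an increasing diffeomorphism of $[0,1]$ onto $[v_i,1]\subset X_{i+1}$. Itineraries are sequences of signs. The \textbf{full chain} is $2x^{d_i}-1$.

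Take a periodic orbit of the full chain, other than that of $1$, and let $a_i$ be its point nearest to $0$ in $X_i$. Call the orbit a \textbf{type} if it visits $a_0,\dots,a_m$ in this order, and the iterate from $a_i$ to $a_{i+1}$ preserves the direction towards $0$. Collapsing each interval $|x|\le|a_i|$ turns a type into the pattern of a superattracting cycle, hence into a renormalization pattern. We use two standard facts of kneading theory (see \cite[Chapter II]{MS}).

\begin{itemize}
\item[(K1)] Any sequence of types is realized by a real polynomial $f$ with $b$ real critical points of orders $\ell,2,\dots,2$, in the following way. Start with a superattracting cycle through all of them. Keep the first $b-m$ on one orbit, so that they act as a single critical point of order $L$, and tune by the given types. For a finite sequence this is Thurston's theorem, in the form that every abstract Hubbard tree is realized by a unique polynomial \cite[Theorem B]{Po}. The expansion condition there is void, as all vertices lie on the critical cycle. For an infinite sequence one takes a limit.
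\item[(K2)] Let $g$ be renormalizable of a given type, without wandering intervals or non-repelling cycles. Itineraries give an order-preserving conjugacy between the points of the full chain that never enter the intervals $|x|<|a_i|$ and the points of $g$ that never enter the interiors of its periodic intervals.
\end{itemize}

In fixed analytic coordinates about the critical points, followed by rescaling, the deep renormalizations of $f$ are chains. All cycles of $f$ are repelling, and $f$ has negative Schwarzian derivative. The coordinate changes become affine at small scales. So at deep levels the real Koebe lemma applies to all iterates of $g$, with absolute constants. Moreover, each critical interval lies in the corresponding set $Q_j$ of Section 5. By \eqref{koebe} and Lemmas~\ref{pull} and~\ref{depth}, the monotone branch leading to it has Koebe space depending only on $b$ and $\ell$.

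\begin{lem}\label{stay}
At a deep level, suppose that the itineraries of all the $v_i$ begin with ${-}{+}^j$. Then each point whose itinerary begins in this way is within $C((m+1)/j)^{1/3}$ of $-1$.
\end{lem}

\begin{proof}
Let $G=g^{m+1}$ on $X_{i+1}$, and let $J$ be its lap containing $1$. Then $G(J)=[v_i,1]$. The power map in the first step gives $SG\le-1$ on $J$. So $w=(G')^{-1/2}$ satisfies $w''\ge w/2$, and $w(1)<1$. Hence $x-G(x)\ge c(1-x)^3$ on the interval where $G'\ge1$. On the rest of $J$, the function $x-G(x)$ is increasing, and so is at least $|v_i|$.

While the orbit of $|v_i|$ stays positive, each application of $G$ therefore lowers it by at least $c(1-|v_i|)^3$. This proves the claim for $v_i$. Once $|v_i|\ge1/2$, the same argument applies to any point.
\end{proof}

Let $\rho$ be the type whose itinerary consists of $m+1$ blocks ${\pm}{-}{+}^j$. Here $m+1$ divides $j+1$, and $j$ is large in terms of $b$ and $\ell$. If $g$ has type $\rho$, Lemma~\ref{stay} shows that its critical values are close to $-1$ and its critical periodic intervals are tiny. The branches leading to these intervals cover $[-1/2,1/2]$. With the uniform Koebe space, we obtain at all deep levels:
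\begin{itemize}
\item[(R1)] the maps $\phi_i$ of the renormalization of $g$ have distortion at most $1+L^{-2}$;
\item[(R2)] in the cycle of intervals that defines $g$, the images of a critical interval fill at least half of each following interval, up to the next critical one.
\end{itemize}
Our polynomial realizes the sequence $\rho,\sigma,\rho,\sigma,\dots$, with $\sigma$ defined next.

\subsection*{The type $\sigma$}
Let $Y_i=[-y_i,y_i]\subset X_i$, where $y_i$ has itinerary ${+}^{20}{-}{-}\cdots$. An \textbf{exit branch} is a diffeomorphism $g^j\colon H\to Y_i$ with itinerary ${-}{+}^{j-1}$.

Suppose that the $\phi_i$ have distortion at most $1+L^{-2}$ and that $1+v_i\le L^{-2}$, as holds for the full chain. A positive step multiplies the distance $\delta$ to $1$ by at least $3/2$, so $y_i>0.99$. When $\delta\le1/L$, the factor is $2d_i\exp O(L\delta+L^{-2})$. Put $\lambda=\log(2\cdot4^mL)/(m+1)$. For $x\in H$ and $j\le(m+1)L$ we get
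\begin{equation}\label{exit}
\log(1+x)=-j\lambda+O(\log^2L),\qquad\log|Dg^j(x)|\le j\lambda+O(\log^2L).
\end{equation}
A \textbf{marker} is the positive preimage in $X_0$ of the domain of an exit branch. By \eqref{exit}, the full chain has a marker leading to any given $Y_i$ within $O(\log^2L/L)$ of any given point of $[1/2,4/5]$.

Let $\tau$ be the least number of iterated logarithms that bring $L$ below $K^{10}$. Divide $\{1,\dots,n\}$ into $m+1$ consecutive blocks, ending at $n_1<\dots<n_{m+1}=n$. The last block has $\lfloor\log L/(8K)\rfloor$ elements. For $i\le m$, the $i$-th has $\lfloor(n-n_i-\tau-3)/K\rfloor$ elements. For large $A$,
\begin{equation}\label{size}
n\le L^{1/8},\qquad n_1\ge cK^{-2}\bigl(1+\tfrac1{2K}\bigr)^m\log L.
\end{equation}
For $s$ in the $i$-th block, $i\le m$, put
\[
\omega(s)=n_i+\tau+2+K(n_i+1-s)<n.
\]
In the last block put $\omega(s)=n$. The indices $n_1,\dots,n_m$ are the \textbf{folds}. Set $i(t)=i$ if $t$ is the fold $n_i$, and $i(t)=0$ for all other $t\in[0,n]$.

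We work in the full chain. For $1\le s\le n$ choose a marker $M_s$ leading to $Y_{i(s-1)}$. Place it at $1/2+e^{-2K(n+1-s)}$ if $s$ is in the last block, and at $3/4$ otherwise. These positions are at least $1/2+L^{-1/4}$. For $1\le i\le m$ choose an exit branch $k_i$ from $X_{i+1}$ onto $Y_0$, whose length is about a large absolute multiple of $\log L$.

By descending induction we define intervals $G_n\supset\dots\supset G_0$ in $X_0$, and iterates $h_t$ mapping $G_t$ diffeomorphically onto $Y_{i(t)}$. Let $G_n$ be a marker at $1/2$ leading to $Y_0$. Given $h_t$, put
\[
p_t(y)=h_t^{-1}(\pm y),\qquad p_t^-(y)=h_t^{-1}(\mp y),\qquad0\le y\le0.9,
\]
with the sign that makes $p_t$ increasing. If $t$ is the fold $n_i$, replace $y$ on the right by the positive point of $g^{-1}k_i^{-1}(-y)$. For $s\le t\le\omega(s)$ define
\[
A_s^t=q_t\circ q_{t+1}\circ\dots\circ q_{\omega(s)}(M_s),
\]
where $q_u=p_u^-$ if $u$ ends the block of $s$, and $q_u=p_u$ otherwise. Let $G_{s-1}=A^s_s$. Let $h_{s-1}$ be the iterate that undoes these branches, up to signs, and then follows the marker $M_s$ to $Y_{i(s-1)}$.

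Let $\beta_0$ be a fixed point of $p_0\circ\dots\circ p_n$, and put $\beta_t=p_t\circ\dots\circ p_n(\beta_0)$. Up to signs, these points lie on one periodic orbit $\sigma$. For $s<t\le\omega(s)$ we have
\begin{equation}\label{order}
\begin{aligned}
G_{t-1}&<A^t_s<\beta_t&&\text{if $s$ and $t$ are in the same block},\\
G_{t-1}&<\beta_t<A_s^t&&\text{otherwise.}
\end{aligned}
\end{equation}
Indeed, $p_u$ is increasing, $p^-_u$ is decreasing with smaller values, and both take values in $G_n$, to the left of every $M_s$. Within a block, either $\omega(s)$ decreases with $s$ or $M_s$ moves to the right.

Every visit of $\sigma$ to $X_0$ occurs, up to sign, at some $\beta_t$, in some $A^t_s$ with $s<t$, in some $M_s$, or along an exit branch. By \eqref{order}, $\beta_0\in G_0$ is the nearest to $0$. In $X_i$, $i\ge1$, the nearest visit is $h_{n_i}(\beta_{n_i})$, by the second line of \eqref{order} with $t=n_i+1$. As the $p_t$ are increasing, $\sigma$ is a type. The same inspection shows that the forward images of the endpoints of the $G_t$ avoid the intervals $|x|<|a_i|$.

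\subsection*{Geometry}
Now let $g$ be a deep renormalization of $f$ which is renormalizable of type $\sigma$. By (K2), the exit branches, the markers $M_s$, the points $\beta_t$ and the intervals $A^t_s$ with $s<t$ exist for $g$, in the same order. We keep their names. The point $v_i$ lies in the domain of $k_i$. Each $h_t$ is $g$ followed by a diffeomorphism from an interval containing $v_0$ onto $Y_{i(t)}$.

The distortion bound (R1) holds for $g$. Lemma~\ref{stay} gives $1+v_i\le1/100$, and the expansion by $3/2$ then gives $1+v_i\le L^{-2}$. So \eqref{exit} applies, and the $M_s$ keep their positions up to $O(\log^2L/L)$. By the Koebe lemma, $h_t$ has bounded distortion as a function of $x^L$ while its values are in $[-0.9,0.9]$. The same holds for $k_i\circ g$ as a function of $x^2$.

The \textbf{passages} are the maps $\pi_t=k_i\circ g\circ h_t$ if $t$ is the fold $n_i$, and $\pi_t=h_t$ otherwise. Since $g$ is even, we identify points of $X_0$ with their absolute values when applying a passage.

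\begin{lem}\label{half}
The points $\beta_t$ and the intervals $A^t_s$, $s<t$, lie within $CL^{-1/2}$ of $1/2$.
\end{lem}

\begin{proof}
Put $z_t=p_t(0.9)$. All the points in question lie between $\beta_0$ and $z_n$, and \eqref{exit} gives $z_n=1/2+O(\log^2L/L)$. By bounded distortion,
\[
|\pi_t'(x)|\le CLx^{L-1}/z_t^L\qquad(0\le x\le z_t).
\]
The interval $\pi_{s-1}([0,z_{s-1}])$ has length at least $0.3$. It is obtained by applying $\pi_s$, then at most $n$ later passages, then a marker branch, and possibly some $k_i\circ g$. The last two have derivative at most $\exp(C\log^2L)$, by \eqref{exit}. So, as long as $z_s\ge1/4$,
\[
0.3\le(z_{s-1}/z_s)^L(CL)^{n+1}\exp(C\log^2L).
\]
By induction, $L\log(z_n/z_0)\le Cn^2\log^2L\le L^{1/2}$. Finally, the return map $\pi_n\circ\dots\circ\pi_0$ sends $[0,\beta_0]$ onto an interval of length at least $\beta_0$. Hence $\beta_0\le(CL)^{n+1}(\beta_0/z_0)^L$, and $\beta_0\ge1/2-CL^{-1/2}$.
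\end{proof}

For $1\le t\le n$, let $I_t=[\alpha_t,\beta_t]$ be the interval of the cycle of type $\sigma$ which ends at $\beta_t$. It is a diffeomorphic pullback of the next critical interval. We measure distances in the coordinate $L\log x$, and let $u_t$ be the length of $I_t$.

By bounded distortion, $h_t$ sends a point at distance $d$ from $I_t$ to a point whose distance from $h_t(I_t)$, relative to $|h_t(I_t)|$, is
\begin{equation}\label{pass}
\asymp\frac{1-e^{-d}}{e^{u_t}-1}\quad\text{(from the left)},\qquad\asymp\frac{e^d-1}{1-e^{-u_t}}\quad\text{(from the right)}.
\end{equation}
The critical point corresponds to $d=\infty$ on the left. At a fold, $k_i\circ g$ then turns a relative distance $\epsilon$ into a relative distance $\asymp\epsilon+\epsilon^2$ on the right of $I_{t+1}$. Here we use (R2), which applies because the next type is $\rho$.

The $s$-th \textbf{satellite} at time $t>s$ is the point $\pi_{t-1}\circ\dots\circ\pi_s(0)\in A^t_s$. Let $D_s(t)$ be its distance from $I_t$. By \eqref{order} it lies on the left until its block ends, and on the right afterwards.

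\begin{lem}\label{length}
$K\le u_s\le K^2$ for $1\le s\le n$.
\end{lem}

\begin{proof}
We use descending induction. By Lemma~\ref{half}, the point $h_n(0)\in\pm M_n$ is at distance $\asymp e^{-2K}$ from $h_n(I_n)=[-\beta_0,\beta_0]$. So \eqref{pass} gives $u_n=2K+O(1)$. Now let $s<n$, and assume the claim for all larger indices.

\emph{Satellites on the right.} Let $s'\ge s$ belong to the $i$-th block, $i\le m$. For $n_i<t\le\omega(s')$, whether or not $t$ is a fold, \eqref{pass} gives
\begin{equation}\label{right}
D_{s'}(t)\asymp\log\bigl(1+D_{s'}(t+1)/u_{t+1}\bigr).
\end{equation}
At time $\omega(s')+1$ the satellite is in $M_{s'}$, at distance $\asymp L$. For $j\le\tau$, its distance $j$ steps earlier is comparable to the $j$-th iterated logarithm of $L$. The constants do not accumulate, because each logarithm is taken of a number at least $K^{10}$. Going back two more steps, to $\theta(s')=n_i+1+K(n_i+1-s')$, we get
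\[
cK^{-4}\le D_{s'}(\theta(s'))\le1.
\]
Before that time, \eqref{right} reads $D_{s'}(t)\asymp D_{s'}(t+1)/u_{t+1}$. For large $K$ it follows that
\begin{equation}\label{unit}
2K\le-\log D_{s'}(\theta(s')-K)\le3K\log K.
\end{equation}

If $s$ is a fold, then $\theta(s)-K=s+1$, and \eqref{unit} gives
\begin{equation}\label{first}
\tfrac32K\le-\log D_s(s+1)\le4K\log K.
\end{equation}

\emph{Consecutive satellites.} We show that \eqref{first} also holds when $s$ and $s+1$ are in the same block. After the passage $s+1$, the ratio of the distances of the satellites $s$ and $s+1$ is $\asymp1-e^{-D_s(s+1)}$, by \eqref{pass}. While $D_{s+1}(t)\le1$, a later passage $t$ distorts this ratio by at most $\exp(CD_{s+1}(t))$, by the Koebe lemma. The distances $D_{s+1}(t)$ start below $CK^2e^{-K}$ and decrease geometrically until the block ends. If it is not the last block, they then increase geometrically until time $\theta(s+1)$, when they are at most $1$. So the total distortion is bounded.

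In the last block, the ratio is read off from the markers $M_s$ and $M_{s+1}$, and it is $\asymp e^{-2K}$. In any other block, it is read off at time $\theta(s+1)=\theta(s)-K$, using \eqref{unit}. In both cases we obtain \eqref{first}.

Finally, \eqref{pass} with $d=\infty$ gives $D_s(s+1)\asymp u_{s+1}/(e^{u_s}-1)$. Thus
\[
u_s=-\log D_s(s+1)+O(\log K)\in[K,K^2].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $P=h_{n_1}(I_{n_1})$. This is a critical interval of the cycle of type $\sigma$. Its critical point $p$ is the same at all the levels under consideration. The map
\[
\Psi=h_{n_1}\circ\pi_{n_1-1}\circ\dots\circ\pi_1
\]
is monotone on $[0,\beta_1]$, sends $I_1$ onto $P$, and has a critical point at $0$. By \eqref{pass} and Lemma~\ref{length}, each of these passages brings the first satellite closer by a factor $CK^2e^{-K}\le e^{-1}$. So $\Psi(0)$ is within $Ce^{-n_1}|P|$ of $P$.

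Let $U\to V$ be any polynomial-like extension of the return map to $P$. Its degree is $D$, so the inverse branch of $\Psi$ from $P$ to $I_1$ extends holomorphically to $V$. Hence $V$ cannot contain the whole segment from $P$ to $\Psi(0)$. Since $P\subset U$, Teichm\"uller's modulus theorem gives $\md(V\setminus\overline U)\le C/n_1$. The theorem follows from \eqref{size}, because $L\ge\ell$ and $m+2\ge b/(1+\log_2A)$.
\end{proof}

\begin{thebibliography}{LSw}
\bibitem[CST]{CST} T. Clark, S. van Strien and S. Trejo, \emph{Complex bounds for real maps}, Comm. Math. Phys. 355 (2017); arXiv:1310.8338.
\bibitem[DH]{DH} A. Douady and J. Hubbard, \emph{On the dynamics of polynomial-like mappings}, Ann. Sci. \'Ecole Norm. Sup. 18 (1985).
\bibitem[GS]{GS} J. Graczyk and G. \'Swi\k{a}tek, \emph{Polynomial-like property for real quadratic polynomials}, Topology Proc. 21 (1996).
\bibitem[Ka]{Ka} J. Kahn, \emph{A priori bounds for some infinitely renormalizable quadratics: I. Bounded primitive combinatorics}, arXiv:math/0609045.
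\bibitem[Le]{Le} G. Levin, \emph{A simple proof of Sullivan's complex bounds}, arXiv:2601.21326.
\bibitem[LS]{LS} G. Levin and S. van Strien, \emph{Local connectivity of the Julia set of real polynomials}, Ann. of Math. 147 (1998).
\bibitem[LSw]{LSw} G. Levin and G. \'Swi\k{a}tek, \emph{Dynamics and universality of unimodal mappings with infinite criticality}, arXiv:math/0306033.
\bibitem[LY]{LY} M. Lyubich and M. Yampolsky, \emph{Dynamics of quadratic polynomials: complex bounds for real maps}, Ann. Inst. Fourier 47 (1997).
\bibitem[Mc]{Mc} C. McMullen, \emph{Renormalization and 3-manifolds which fiber over the circle}, Princeton Univ. Press, 1996.
\bibitem[MS]{MS} W. de Melo and S. van Strien, \emph{One-dimensional dynamics}, Springer, 1993.
\bibitem[Po]{Po} A. Poirier, \emph{Hubbard forests}, arXiv:math/9208204.
\bibitem[Sh]{Sh} W. Shen, \emph{On the metric properties of multimodal interval maps and $C^2$ density of Axiom A}, Invent. Math. 156 (2004).
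\bibitem[Sm]{Sm} D. Smania, \emph{Complex bounds for multimodal maps: bounded combinatorics}, arXiv:math/0009179.
\bibitem[Su]{Su} D. Sullivan, \emph{Bounds, quadratic differentials, and renormalization conjectures}, AMS Centennial Publications, vol. II, 1992.
\end{thebibliography}

\end{document}
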